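# A Short Proof That Polar Codes Can Be Constructed in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tal and Vardy showed that polar codes with rate within $\varepsilon$ of capacity and block-error probability at most $2^{-n^\beta}$, for any $\beta<1/2$, can be constructed in time linear in the length $n$. The known proofs rest on the polarization theorem and on a separate result about the speed of polarization. We give a self-contained proof that uses neither. It consists of a first-moment estimate on a binary tree, followed by an induction that compares the rate of the code directly with capacity. The same two steps give the rate guarantee for the algorithm of Tal and Vardy. They also show that a fidelity parameter polynomial in $1/\varepsilon$, and independent of the channel, is sufficient.

**Index Terms:** Bhattacharyya parameter, channel polarization, construction algorithms, polar codes.

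## I. Introduction

Arıkan's polar codes [2] attain the capacity of every binary-input symmetric discrete memoryless channel, with fast encoding and decoding. To construct such a code of length $n$, one has to select the reliable members of a family of $n$ bit-channels. These have output alphabets of size exponential in $n$, so they cannot simply be tabulated. Mori and Tanaka [7] approached the problem through density evolution. Tal and Vardy [11] solved it by approximating each bit-channel with a channel having at most $\mu$ outputs, where $\mu$ is a fidelity parameter. They proved that a constant $\mu$ suffices to come within $\varepsilon$ of capacity.

The proof in [11] has two stages. The first combines the polarization theorem [2] with a bound on the approximation loss due to Pedarsani, Hassani, Tal, and Telatar [8]. The second applies the rate-of-polarization theorem of Arıkan and Telatar [3] to an auxiliary erasure channel. Each ingredient has a simpler substitute. It is noted in [11] that the loss bound can be avoided by taking $\mu$ very large. Alsan and Telatar [1] proved polarization without martingales, using Mrs. Gerber's lemma. Tal [10] gave a short proof of fast polarization, which takes almost sure polarization as a hypothesis. Even with these substitutions, one must prove that polarization occurs, then prove that it is fast, and then join the two stages.

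Our aim is to replace this chain by a single direct count. The bit-channels are the leaves of a binary tree. Each node receives a label, which is a lower bound on $-\log_2$ of its Bhattacharyya parameter, and the code uses the leaves with large labels. Appending a $1$ to a node at least doubles the label, and appending a $0$ lowers it by at most one. The following two examples contain the two ideas of the proof.

**Example 1.** Start from the label $3$, and let each $1$ double the label and each $0$ subtract one. The strings $0011$, $0110$, and $1100$ lead to

$$4\,(3-1-1),\qquad 4\,(3-1-\tfrac14),\qquad 4\,(3-\tfrac14-\tfrac14).$$

In general, a $0$ that comes after $w$ ones takes only $2^{-w}$ out of the bracket. Along a random string, the expected total taken out is bounded, however long the string is. Hence a node with a large *constant* label has huge labels on most of the leaves below it. □

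**Example 2.** An exactly computed label is at least half the capacity of its node. So a node of capacity $0.1$ has label at least $0.05$, and ten consecutive ones raise this above $50$. By Example 1, little rate is lost below the node so reached. Thus every block of ten levels settles a fraction $2^{-10}$ of the subtree of any node whose capacity is worth keeping. Since capacity is conserved, the part of the gap to capacity that remains unsettled shrinks geometrically. □

Made precise, these observations prove the main theorem of [11].

**Theorem 1 (Tal and Vardy).** *Let $W$ be a binary-input symmetric discrete memoryless channel with capacity $I(W)$, and let $\varepsilon>0$ and $\beta<1/2$. There is an even integer $\mu_0$, independent of $n$, with the following property. For every even $\mu\ge\mu_0$ and every sufficiently large $n=2^m$, one can construct in time $O(n\mu^2\log\mu)$ a polar code for $W$ of length $n$ whose rate and block-error probability under successive cancellation decoding satisfy*

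$$R\ge I(W)-\varepsilon,\qquad P_{\rm block}\le 2^{-n^\beta}.$$

The proof is completed in Section IV, and it gives slightly more. The algorithm does not need to know $\varepsilon$, it runs in time $O(n+\mu\log\mu)$, and how large $n$ must be depends only on $\varepsilon$ and $\beta$. The fidelity parameter can therefore be removed without losing linearity.

**Corollary 2.** *For $W$ and $\beta$ as above, polar codes with $R\ge I(W)-o(1)$ and $P_{\rm block}\le 2^{-n^\beta}$ can be constructed in time $O(n)$.*

*Proof.* Take $\mu=2\lceil\sqrt n\,\rceil$. For each $\varepsilon>0$, this eventually exceeds $\mu_0$. ∎

Several of the ideas we use are not new. Computing accurately on the first levels and crudely afterwards is the plan of [8], [11], and also of [5]. The doubling-and-decrementing process comes from [3]. The normalization in Example 1, together with Markov's inequality, was used by Hassani and Urbanke [6]. They decompose the string into runs and bound an exponential moment, whereas a first moment is enough for us. Runs of ones were used by Şaşoğlu, Telatar, and Arıkan [9, Lemma 2] to prove polarization, along with martingale convergence and the Borel–Cantelli lemma. Our contribution is the finite induction of Lemma 6, which applies such runs to the rate of the constructed code itself. No polarization statement is then needed, for $W$ or for the erasure channel.

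We stress that our bound on the required code length is exponential in a power of $1/\varepsilon$. Guruswami and Xia [4] obtain a polynomial bound by a finer analysis. Theorem 1 makes no such claim, and neither do we.

The paper is arranged as follows. Section II sets up notation and proves the one-step properties of the channel transforms. Section III describes the algorithm, and Section IV bounds its rate. Section V, which is not needed for Theorem 1, applies the same analysis to two algorithms that merge output symbols.

## II. Polar Codes

All channels have input alphabet $\{0,1\}$ and a finite output alphabet. For a channel $V$, let $I(V)\in[0,1]$ be the mutual information, in bits, between a uniform input and the output. When $V$ is symmetric, this is its capacity. Let

$$Z(V)=\sum_y\sqrt{V(y|0)V(y|1)},\qquad \ell(V)=-\log_2 Z(V)\in[0,\infty].$$

We use the conventions $\infty-1=2\cdot\infty=\infty$. The two Arıkan transforms of $V$ are

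$$V_0(y_1,y_2\,|\,u_1)=\tfrac12\sum_{u_2}V(y_1|u_1\oplus u_2)V(y_2|u_2),$$

$$V_1(y_1,y_2,u_1\,|\,u_2)=\tfrac12\,V(y_1|u_1\oplus u_2)V(y_2|u_2).$$

Fix the symmetric channel $W$, with output alphabet $\mathcal Y$, and a length $n=2^m$. We regard binary strings $v$ of length $|v|\le m$ as the nodes of a binary tree whose root is the empty string $\varnothing$. Put $W_\varnothing=W$ and $W_{vb}=(W_v)_b$ for $b\in\{0,1\}$. The channels at the $n$ leaves are the *bit-channels* [2, Proposition 3].

A polar code is specified by its *information set* $\mathcal A\subseteq\{0,1\}^m$, and constructing the code means listing $\mathcal A$. Its rate is $|\mathcal A|/n$. Under successive cancellation decoding, it satisfies the union bound [2, Proposition 2 and Section VI]

$$P_{\rm block}\le\sum_{v\in\mathcal A}Z(W_v). \tag{1}$$

This description of the code and the bound (1) are all that we take from the literature. The facts in the next lemma are standard, but we prove them for completeness.

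**Lemma 3.** *Every channel $V$, symmetric or not, satisfies*

$$I(V_0)+I(V_1)=2I(V), \tag{2}$$

$$\ell(V_0)\ge\ell(V)-1,\qquad \ell(V_1)=2\ell(V), \tag{3}$$

$$I(V)\le 2\ell(V). \tag{4}$$

*Proof.* Let $U_1,U_2$ be independent uniform bits, and send $U_1\oplus U_2$ and $U_2$ through two copies of $V$. The left side of (2) is $I(U_1;Y_1Y_2)+I(U_2;Y_1Y_2|U_1)$, which equals $I(U_1U_2;Y_1Y_2)=2I(V)$.

For (3), write $p_i=V(y_i|0)$ and $q_i=V(y_i|1)$. Then $Z(V_1)=\sum_{y_1,y_2}\sqrt{p_1q_1p_2q_2}=Z(V)^2$. Using $\sqrt{a+b}\le\sqrt a+\sqrt b$ in both factors, we also get

$$\begin{aligned}Z(V_0)&=\tfrac12\sum_{y_1,y_2}\sqrt{p_1p_2+q_1q_2}\,\sqrt{q_1p_2+p_1q_2}\\&\le\tfrac12\sum_{y_1,y_2}\Big[\sqrt{p_1q_1}\,(p_2+q_2)+\sqrt{p_2q_2}\,(p_1+q_1)\Big]=2Z(V).\end{aligned}$$

For (4), write $p=V(y|0)$ and $q=V(y|1)$, and omit outputs with $p+q=0$. By $\ln x\le x-1$ and $(\sqrt p+\sqrt q)^2\le2(p+q)$,

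$$\begin{aligned}I(V)\ln2&=\tfrac12\sum_y\Big[p\ln\frac{2p}{p+q}+q\ln\frac{2q}{p+q}\Big]\le\sum_y\frac{(p-q)^2}{2(p+q)}\\&\le\sum_y(\sqrt p-\sqrt q)^2=2\big(1-Z(V)\big)\le2\,\ell(V)\ln 2. \qquad\blacksquare\end{aligned}$$

## III. Description of the Algorithm

The algorithm evaluates $\ell(W_v)$ exactly for as many levels as the budget $\mu$ allows, and continues with the bounds (3). As in [11], an arithmetic operation or elementary function on real numbers takes unit time.

> **Algorithm A.** *Input:* $W$, $n=2^m$, $\beta$, and $\mu\ge2|\mathcal Y|$.
>
> 1. Let $h\le m$ be the largest integer with $(2|\mathcal Y|)^{2^h}\le\mu$.
> 2. For $|v|\le h$, tabulate $W_v$ and set $L(v)=\ell(W_v)$.
> 3. For $h\le|v|<m$, level by level, set $L(v0)=L(v)-1$ and $L(v1)=2L(v)$.
> 4. Return $\mathcal A=\{v\in\{0,1\}^m: L(v)\ge n^\beta+m\}$.

We call $L(v)$ the *label* of $v$. By (3) and Step 3, every internal node satisfies

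$$L(v0)\ge L(v)-1,\qquad L(v1)\ge2L(v). \tag{5}$$

**Proposition 4.** *Algorithm A runs in time $O(n+\mu\log\mu)$, and its output satisfies $P_{\rm block}\le2^{-n^\beta}$.*

*Proof.* A transform takes an alphabet of size $s$ to one of size at most $2s^2$. Hence a channel at depth $t$ has at most $\frac12(2|\mathcal Y|)^{2^t}$ outputs. Step 2 thus handles fewer than $2^{h+1}\le2\log_2\mu$ channels, each in time $O(\mu)$. Steps 3 and 4 take time $O(n)$.

By (3) and induction on $|v|$, we have $L(v)\le\ell(W_v)$ at every node. So each of the at most $n$ terms in (1) is at most $2^{-n^\beta}/n$. ∎

## IV. Analysis

It remains to bound the rate. The two lemmas of this section concern numbers on a tree and make no reference to channels. Let $L$ be any labeling with values in $(-\infty,\infty]$ that satisfies (5). For a node $v$, let $R(v)$ be the fraction of the leaves below $v$ whose label is at least $n^\beta+m$. Thus $R(v)$ is the average of $R(v0)$ and $R(v1)$, and for Algorithm A the rate of the code is $R(\varnothing)$.

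The first lemma formalizes Example 1.

**Lemma 5.** *Given $0<\delta<1$, $\beta<1/2$, and an integer $k\ge0$, there is an $m_0=m_0(\delta,\beta,k)\ge k$ such that the following holds for all $m\ge m_0$. If $|v|\le k$ and $L(v)\ge5/\delta$, then $R(v)\ge1-2\delta$.*

*Proof.* Walk from $v$ to a leaf by appending $T=m-|v|$ independent fair bits. Let $v_t$ be the node reached after $t$ steps, and let $w_t$ be the number of ones appended so far. By (5), the ratio $L(v_t)/2^{w_t}$ does not decrease when a $1$ is appended, and it decreases by at most $2^{-w_t}$ when a $0$ is appended. Therefore

$$L(v_T)\ge2^{w_T}\big(L(v)-S\big),\qquad\text{where } S=\sum_{t=0}^{T-1}2^{-w_t}.$$

Since $\mathbb E\,2^{-w_t}=(3/4)^t$, we have $\mathbb E\,S<4$. By Markov's inequality, $S\le4/\delta$ except with probability at most $\delta$. In that case $L(v)-S\ge1$.

Fix $\gamma$ with $\max\{\beta,0\}<\gamma<1/2$. The variable $w_T$ has mean at least $(m-k)/2$ and variance at most $m/4$. By Chebyshev's inequality, for $m$ large in terms of $\delta,\gamma,k$, we have $w_T\ge\gamma m$ except with probability at most $\delta$. Hence $L(v_T)\ge n^\gamma$ with probability at least $1-2\delta$. Finally, $n^\gamma\ge n^\beta+m$ for large $m$. ∎

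The second lemma formalizes Example 2, with $C(v)$ in the role of capacity. For $0<\delta<1$, define

$$r=\lceil\log_2(5/\delta^2)\rceil,\qquad J=\lceil2^r\ln(1/\delta)\rceil,\qquad k=rJ. \tag{6}$$

**Lemma 6.** *Let $k$ be as in (6), and let $m\ge m_0(\delta,\beta,k)$. Suppose that real numbers $C(v)$ satisfy*

$$C(v)\le\min\{1,\,2L(v)\}\qquad\text{for }|v|\le k, \tag{7}$$

$$C(v)\le\tfrac12\big(C(v0)+C(v1)\big)\qquad\text{for }|v|<k. \tag{8}$$

*Then $R(\varnothing)\ge C(\varnothing)-3\delta$.*

*Proof.* Put $D(v)=C(v)-R(v)-2\delta$. We show by induction on $j=0,1,\dots,J$ that

$$D(v)\le(1-2^{-r})^j\qquad\text{whenever }|v|=k-jr. \tag{9}$$

For $j=0$, this follows from $C(v)\le1$. Now let $j\ge1$ and $|v|=k-jr$. If $C(v)\le2\delta$, then $D(v)\le0$ and we are done. Otherwise $L(v)>\delta$, by (7).

Consider the $2^r$ nodes that lie $r$ levels below $v$. By (8), $D(v)$ is at most the average of $D$ over these nodes. One of them is $u=v11\cdots1$, and (5) gives $L(u)\ge2^r\delta\ge5/\delta$. Hence $R(u)\ge1-2\delta$ by Lemma 5, and so $D(u)\le0$. At each of the other $2^r-1$ nodes, $D\le(1-2^{-r})^{j-1}$ by the induction hypothesis. Averaging proves (9).

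Taking $j=J$ gives $D(\varnothing)\le e^{-J/2^r}\le\delta$. ∎

The main theorem now follows.

*Proof of Theorem 1.* We may assume that $\varepsilon<1$. Let $\delta=\varepsilon/3$, take $k$ from (6), and set

$$\mu_0=(2|\mathcal Y|)^{2^k}. \tag{10}$$

Run Algorithm A with $\mu\ge\mu_0$ and $m\ge m_0(\delta,\beta,k)$. Proposition 4 gives the required running time and error probability. Since $h\ge k$, we have $L(v)=\ell(W_v)$ for $|v|\le k$. Thus $C(v)=I(W_v)$ satisfies (7) by (4), and satisfies (8) by (2). By Lemma 6, the rate is at least $I(W)-\varepsilon$. ∎

## V. Variations of the Algorithm

Lemma 6 requires only (5), (7), and (8), so it is not tied to Algorithm A. We give two further applications. In both, $0<\varepsilon<1$.

### A. The algorithm of Tal and Vardy

The algorithm of [11, Section VII] carries down the tree a channel $Q$ and a number $z$, starting from $Q=W$ and $z=Z(W)$. On a $0$, it replaces $z$ by $\min\{Z(Q_0),\,2z-z^2\}$ and $Q$ by $Q_0$. On a $1$, it replaces $z$ by $z^2$ and $Q$ by $Q_1$. Outputs of $Q$ are merged only when there are more than $\mu$ of them. The error bound reported at a leaf is at most $z$. Here $\mathcal Y$ is understood to be the alphabet after erasure symbols have been split in two, as assumed in [11].

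**Proposition 7.** *Let $\mu_0$ be as in (10). For $\mu\ge\mu_0$ and all sufficiently large $n$, this algorithm reports a bound of at most $2^{-n^\beta}/n$ for at least $(I(W)-\varepsilon)n$ bit-channels.*

*Proof.* The labels $L(v)=-\log_2z$ satisfy (5). No merging takes place at depth $k$ or less, so by induction $z\le Z(W_v)$ at those depths. Lemma 6 therefore applies with $C(v)=I(W_v)$ and $\delta=\varepsilon/3$. ∎

This is the rate guarantee that [11] derives from the results of [2], [3], and [8].

### B. A small fidelity parameter

The constant (10) is very large. It can be made polynomial in $1/\varepsilon$ by using the entropy binning of [11, Section VI]. A polynomial value is already known from [4]. The point here is that Lemma 6 yields one directly.

**Theorem 8.** *Theorem 1 holds with $\mu_0=O\big(\varepsilon^{-3}\log^2(2/\varepsilon)\big)$, independently of $W$ and $\beta$.*

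*Proof.* Let $H$ be the binary entropy function and let $\mu=2\nu$. Partition $[0,1]$ into $\mu$ intervals, classifying a point $\theta$ by whether $\theta\le1/2$ and by the value of $\min\{\lfloor\nu H(\theta)\rfloor,\nu-1\}$. On each interval, $H$ varies by at most $2/\mu$.

For a channel $V$, let $\theta(y)$ be the posterior probability of the input $0$ given the output $y$, so that $I(V)=1-\mathbb E\,H(\theta(Y))$. Form $\operatorname{bin}(V)$ by merging all outputs whose posteriors lie in the same interval. The posterior of a merged symbol is a weighted average of these posteriors, so it lies in that interval too. Hence

$$I(\operatorname{bin}(V))\ge I(V)-2/\mu. \tag{11}$$

Compute $Q_\varnothing=\operatorname{bin}(W)$ and $Q_{vb}=\operatorname{bin}((Q_v)_b)$ throughout the tree. Set $L(\varnothing)=\ell(Q_\varnothing)$ and

$$L(v0)=\max\{\ell(Q_{v0}),\,L(v)-1\},\qquad L(v1)=\max\{\ell(Q_{v1}),\,2L(v)\}.$$

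These labels satisfy (5). Select $\mathcal A$ as in Step 4 of Algorithm A. After the initial binning of $W$, each node takes time $O(\mu^2)$, for a total of $O(n\mu^2)$.

We first check the error probability. Suppose a channel is obtained from $V$ by applying a map $f$ to the output. Then its transforms are obtained from $V_0$ and $V_1$ by applying $f$ to $y_1$ and $y_2$. By induction, $Q_v$ is obtained from $W_v$ by merging outputs. Merging cannot decrease $Z$, by the Cauchy–Schwarz inequality, so $\ell(Q_v)\le\ell(W_v)$. Together with (3), this gives $L(v)\le\ell(W_v)$ at every node. Thus $P_{\rm block}\le2^{-n^\beta}$, as in Proposition 4.

For the rate, let $\delta=\varepsilon/4$, take $k$ from (6), and put

$$C(v)=I(Q_v)-\frac{2(k-|v|)}{\mu}.$$

Then (7) follows from (4), and (8) follows from (2) and (11). By Lemma 6 and (11), for $m\ge m_0(\delta,\beta,k)$ the rate is at least $I(W)-2(k+1)/\mu-3\delta$. This is at least $I(W)-\varepsilon$ whenever $\mu\ge\mu_0=2\lceil(k+1)/\delta\rceil$. Since $k=O(\delta^{-2}\log^2(1/\delta))$, the theorem follows. ∎
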